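\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\sqrt{-1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{Skoda's Division Theorem via the Bergman projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce Skoda's $L^2$ division theorem, with the sharp constant, from H\"ormander's estimate for line bundles and the Pythagorean theorem. The proof applies the Bergman projection to the pointwise minimal solution, one component at a time. It needs neither Skoda's fundamental inequality nor the curvature of the kernel bundle, and it uses no extension theorem or positivity of direct images.
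\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the $L^2$ division theorem. The only substantial input is H\"ormander's estimate for $\dbar$ with values in a line bundle, which is used as a black box. The only computation is the differentiation of $\bar h/|h|^2$.

We write $H^0(X,V)$ for the holomorphic sections of a bundle $V\to X$, and $K_X$ for the canonical bundle.

\begin{maintheorem}[\textbf{$L^2$ division}]\label{thm:main}
Consider a Stein manifold $X$ of dimension $n\geq1$, holomorphic line bundles $E$ and $G$ on $X$ carrying \textup{(}singular\textup{)} Hermitian metrics $\e^{-\varphi}$ and $\e^{-\psi}$, and sections $h_1,\dots,h_r\in H^0(X,E^*\otimes G)$. Suppose that the real numbers $\alpha>1$ and $q\geq\min(n,r-1)$ satisfy
\begin{equation}\label{eq:hyp}
  \I\ddbar\varphi\geq\frac{\alpha q}{\alpha q+1}\,\I\ddbar\psi .
\end{equation}
If $g\in H^0(X,G\otimes K_X)$ and
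\[
  \norm{g}_G^2:=\int_X\frac{|g|^2\e^{-\psi}}{(|h|^2\e^{-\psi+\varphi})^{\alpha q+1}}<+\infty,
\]
then $g=h\cdot f:=\sum_j h_j\otimes f_j$ for some $f\in H^0(X,E^{\oplus r}\otimes K_X)$ with
\[
  \norm{f}_{E^{\oplus r}}^2:=\int_X\frac{|f|^2\e^{-\varphi}}{(|h|^2\e^{-\psi+\varphi})^{\alpha q}}
  \leq\frac{\alpha}{\alpha-1}\,\norm{g}_G^2 .
\]
\end{maintheorem}

The division theorem of R.~Albesiano \cite[Theorem 1]{Albesiano2024} is the case $q=r-1$, with the additional restriction $\alpha<\frac{r+1}{r-1}$ and the larger constant $r\frac{\alpha}{\alpha-1}$. It is therefore contained in Theorem \ref{thm:main}. The case $q=\min(n,r-1)$ is the full theorem of H.~Skoda \cite{Skoda1972}, in its form for line bundles \cite{Demailly1982,Varolin2008}. Thus the statement is classical, and our contribution is the proof.

Skoda's argument and its twisted version \cite{Varolin2008} rework the Bochner-type a priori estimate for an operator that combines $\dbar$ with multiplication by $h$. This produces a cross term, which is controlled by Skoda's fundamental inequality. The geometric proofs \cite{Skoda1978,Demailly1982,Siu2017} solve a $\dbar$-equation in the kernel bundle of $h$, and need an inequality of the same kind to make up for the negative curvature of that bundle. Z.~Liu and X.~Zhang \cite{LiuZhang2024} start from the scalar $L^2$ estimate, as we do, but they too go through Skoda's inequality. Two other routes rest on deeper theorems: T.~Ohsawa \cite{Ohsawa2002} uses $L^2$ extension on a projective bundle, and Albesiano \cite{Albesiano2024} applies B.~Berndtsson's theorem on direct images \cite{Berndtsson2009} to a degenerating family of metrics. None of these tools is needed below.

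The idea is to allow a remainder. At each point, the smallest solution of $h\cdot s=g$ is $s=g\bar h/|h|^2$. The geometric proofs make $s$ holomorphic by subtracting a section of the kernel bundle, so as to preserve the equation. We instead correct each component of $s$ separately, with no constraint. The weight supplies $\alpha q$ times the form $\Theta=\I\ddbar\log|h|^2$, while solving for $\dbar s$ costs only the rank of $\Theta$, which is at most $q$. The correction therefore has squared norm at most $\norm{g}_G^2/\alpha$. The equation now fails, but the remainder is smaller than $g$ by a fixed factor and can be divided in its turn. Phrasing this with adjoints gives the sharp constant at once.

Several ingredients are borrowed. The smooth solution $g\bar h/|h|^2$ appears in \cite{Hormander1967}. Reducing division to a lower bound for an adjoint is Skoda's own first step, and is an instance of a general fact about Hilbert spaces \cite{Douglas1966}. Bounding the distance to a Bergman space by H\"ormander's estimate is a standard device, used for example in \cite{Berndtsson2009}. The closest argument in technique that we know is B.-Y.~Chen's recent proof of the sharp $L^2$ extension theorem \cite{Chen2026}, which repeatedly projects $\bar z_nF$ onto a Bergman space and bounds the defect by H\"ormander's estimate. That paper does not treat division, and this one does not treat extension.

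Section \ref{sec:background} recalls H\"ormander's estimate, and Section \ref{sec:lemma} contains the pointwise computation. We remove the common zeros of the $h_j$ in Section \ref{sec:reductions}, pass to the adjoint in Section \ref{sec:dual}, and finish the proof in Section \ref{sec:proof}. Section \ref{sec:remarks}, which is not needed for the proof, describes the solution and checks that the constant is sharp.

\section{Background and notation}\label{sec:background}

A singular Hermitian metric $\e^{-\phi}$ on a line bundle $L\to X$ is one whose weight $\phi$ is locally integrable in every holomorphic frame. Expressions such as $|h|^2=\sum_j|h_j|^2$ are computed in local frames. For a section $u$ of $L\otimes K_X$, the expression $|u|^2\e^{-\phi}$ is a globally defined density.

Given a semipositive form $\Theta=\I\sum\Theta_{j\bar k}\,dz_j\wedge d\bar z_k$ and a $(0,1)$-form $v$, put
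\[
  \Theta(\xi):=\sum\Theta_{j\bar k}\,\xi_j\bar\xi_k,
  \qquad
  |v|_\Theta^2:=\sup\bigl\{|v(\bar\xi)|^2 : \xi\in T^{1,0}_xX,\ \Theta(\xi)\leq1\bigr\}\in[0,+\infty].
\]
This is the usual norm when $\Theta$ is positive definite, and $|v|^2_{c\Theta}=c^{-1}|v|^2_\Theta$ for $c>0$. If $v$ takes values in $L\otimes K_X$, then $|v|_\Theta^2\e^{-\phi}$ is again a density.

\begin{theorem}[{\cite{Hormander1965}, \cite[Th\'eor\`eme 5.1]{Demailly1982}}]\label{thm:Hormander}
Let $L$ be a holomorphic line bundle on a Stein manifold $X$, with a singular Hermitian metric such that $\I\ddbar\phi\geq\Theta$ for a smooth closed $(1,1)$-form $\Theta\geq0$. Let $v$ be a smooth $\dbar$-closed $(0,1)$-form with values in $L\otimes K_X$. If $\int_X|v|_\Theta^2\e^{-\phi}$ is finite, then $\dbar u=v$ has a locally square-integrable solution with
\[
  \int_X|u|^2\e^{-\phi}\leq\int_X|v|_\Theta^2\,\e^{-\phi}.
\]
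\end{theorem}

\begin{remark}
The theorem is often quoted only for a K\"ahler form $\Theta$. To recover the version above, choose a smooth strictly plurisubharmonic $\rho\geq0$ and apply that case to $\phi+\varepsilon\rho$ and $\Theta+\varepsilon\I\ddbar\rho$. This can only decrease the right-hand side, so a weak limit of the solutions as $\varepsilon\to0$ satisfies the stated bound.
\end{remark}

\section{A pointwise lemma}\label{sec:lemma}

Suppose that $h_1,\dots,h_r$ have no common zero. Then
\[
  \Theta:=\I\ddbar\log|h|^2
\]
is a smooth form on $X$, independent of the frames, and $\bar h_j/|h|^2$ is a smooth section of $E\otimes G^*$.

\begin{lemma}\label{lem:trace}
The form $\Theta$ is semipositive. For $g\in H^0(X,G\otimes K_X)$, the sections $s_j:=g\bar h_j/|h|^2$ of $E\otimes K_X$ satisfy
\[
  \sum_{j=1}^r|\dbar s_j|_\Theta^2\leq\min(n,r-1)\,\frac{|g|^2}{|h|^2}.
\]
\end{lemma}

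\begin{proof}
In local frames, define the $(1,0)$-forms
\[
  \ell_j:=\frac{dh_j-h_j\,\partial\log|h|^2}{|h|}.
\]
Then
\begin{equation}\label{eq:ell}
  \sum_j\bar h_j\ell_j=0
  \qquad\text{and}\qquad
  \dbar\Bigl(\frac{\bar h_j}{|h|^2}\Bigr)=\frac{\bar\ell_j}{|h|}.
\end{equation}
Differentiating $\partial\log|h|^2=\sum_j(\bar h_j/|h|^2)\,dh_j$ and using both identities, we find
\[
  \Theta=\I\sum_j\frac{dh_j}{|h|}\wedge\bar\ell_j=\I\sum_j\ell_j\wedge\bar\ell_j .
\]
Fix $x\in X$ and view $\ell=(\ell_1,\dots,\ell_r)$ as a linear map $T^{1,0}_xX\to\mathbb{C}^r$, so that $\Theta(\xi)=|\ell(\xi)|^2\geq0$. By \eqref{eq:ell} its image $V$ is orthogonal to $h(x)\neq0$, and hence $\dim V\leq\min(n,r-1)$. Let $\Pi$ be the orthogonal projection of $\mathbb{C}^r$ onto $V$, and let $e_1,\dots,e_r$ be the standard basis. Then
\[
  \sum_j|\bar\ell_j|_\Theta^2
  =\sum_j\ \sup_{w\in V,\ |w|\leq1}|w_j|^2
  =\sum_j|\Pi e_j|^2=\operatorname{tr}\Pi=\dim V .
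\]
Since $g$ is holomorphic, $\dbar s_j=g\,\bar\ell_j/|h|$, and the lemma follows.
\end{proof}

\section{Preliminary reductions for Theorem \ref{thm:main}}\label{sec:reductions}

The components of $X$ can be treated separately, so we take $X$ connected. If $h\equiv0$, then $\norm{g}_G<+\infty$ forces $g=0$ and there is nothing to prove. After renumbering, we may thus suppose that $h_1\not\equiv0$.

\subsection*{A single weight}
Define a singular metric on $E$ by
\[
  \e^{-\phi}:=\frac{\e^{-\varphi}}{(|h|^2\e^{-\psi+\varphi})^{\alpha q}},
  \qquad\text{that is,}\qquad
  \phi=(\alpha q+1)\varphi-\alpha q\,\psi+\alpha q\log|h|^2 .
\]
The two norms in Theorem \ref{thm:main} become
\begin{equation}\label{eq:norms}
  \norm{f}^2_{E^{\oplus r}}=\int_X|f|^2\e^{-\phi},
  \qquad
  \norm{g}^2_G=\int_X\frac{|g|^2}{|h|^2}\,\e^{-\phi},
\end{equation}
and the hypothesis \eqref{eq:hyp} says exactly that
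\begin{equation}\label{eq:curv}
  \I\ddbar\phi\geq\alpha q\,\I\ddbar\log|h|^2 .
\end{equation}
In particular, $\phi$ agrees almost everywhere with a plurisubharmonic weight, which we use in its place. It is locally bounded above, so both norms in \eqref{eq:norms} dominate the unweighted $L^2$ norms on relatively compact charts.

\subsection*{No common zeros}
The complement of the hypersurface $D=\{h_1=0\}$ is Stein. Suppose that $f$ solves the problem on $X\setminus D$ with the required bound. By the preceding paragraph, $f$ is square-integrable near each point of $D$, so it extends holomorphically to $X$. The equation $h\cdot f=g$ persists by continuity, and the norms are unchanged because $D$ has measure zero. We may therefore replace $X$ by $X\setminus D$ and assume that $h$ vanishes nowhere.

If $q=0$, then $r=1$, and $f=g/h_1$ is a solution with $\norm{f}_{E^{\oplus r}}=\norm{g}_G$. From now on $q>0$.

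\section{Dual formulation of the division problem}\label{sec:dual}

Let $\mathcal{L}$ be the Hilbert space of measurable sections of $E^{\oplus r}\otimes K_X$ with finite norm. The holomorphic ones form a closed subspace $\cH_E$, and we write $\cP:\mathcal{L}\to\cH_E$ for the orthogonal (Bergman) projection. Likewise, the holomorphic sections of $G\otimes K_X$ with finite norm form a Hilbert space $\cH_G$. Consider the maps
\[
  \gamma:\cH_E\to\cH_G,\quad \gamma f:=h\cdot f,
  \qquad\qquad
  \sigma:\cH_G\to\mathcal{L},\quad \sigma g:=\frac{g\,\bar h}{|h|^2}.
\]
By \eqref{eq:norms} and the Cauchy--Schwarz inequality, $\gamma$ has norm at most $1$, while $\sigma$ is an isometry.

\begin{lemma}\label{lem:dual}
We have $\gamma^*=\cP\sigma$. Consequently, for all $g\in\cH_G$,
\[
  \norm{\gamma^*g}_{E^{\oplus r}}^2=\norm{g}_G^2-\operatorname{dist}(\sigma g,\cH_E)^2 .
\]
\end{lemma}

\begin{proof}
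For $f\in\cH_E$,
\[
  (\gamma f,g)_G=\int_X\frac{(h\cdot f)\,\bar g}{|h|^2}\,\e^{-\phi}
  =(f,\sigma g)_{E^{\oplus r}}=(f,\cP\sigma g)_{E^{\oplus r}} .
\]
This proves the first claim. The second is the Pythagorean theorem, since $\norm{\sigma g}_{E^{\oplus r}}=\norm{g}_G$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take any $g\in\cH_G$ and write $\sigma g=(s_1,\dots,s_r)$. By \eqref{eq:curv}, the metric $\e^{-\phi}$ on the line bundle $E$ satisfies $\I\ddbar\phi\geq\alpha q\,\Theta$. By Lemma \ref{lem:trace},
\[
  \sum_j\int_X|\dbar s_j|^2_{\alpha q\Theta}\,\e^{-\phi}
  \leq\frac{\min(n,r-1)}{\alpha q}\int_X\frac{|g|^2}{|h|^2}\,\e^{-\phi}
  \leq\frac1\alpha\,\norm{g}_G^2 .
\]
Theorem \ref{thm:Hormander}, applied to each $\dbar s_j$ separately, therefore yields $u=(u_1,\dots,u_r)\in\mathcal{L}$ with $\dbar u_j=\dbar s_j$ and $\norm{u}^2_{E^{\oplus r}}\leq\frac1\alpha\norm{g}_G^2$. The section $\sigma g-u$ is holomorphic and has finite norm, so
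\[
  \operatorname{dist}(\sigma g,\cH_E)^2\leq\frac1\alpha\,\norm{g}_G^2 .
\]
Lemma \ref{lem:dual} now gives
\begin{equation}\label{eq:lower}
  (\gamma\gamma^*g,g)_G=\norm{\gamma^*g}_{E^{\oplus r}}^2\geq\Bigl(1-\frac1\alpha\Bigr)\norm{g}_G^2
  \qquad\text{for all } g\in\cH_G .
\end{equation}

Hence the bounded self-adjoint operator $\gamma\gamma^*$ is invertible, and its inverse has norm at most $\frac{\alpha}{\alpha-1}$. Given $g\in\cH_G$, set
\[
  f:=\gamma^*(\gamma\gamma^*)^{-1}g\in\cH_E .
\]
Then $h\cdot f=\gamma f=g$, and
\[
  \norm{f}_{E^{\oplus r}}^2=\bigl(g,(\gamma\gamma^*)^{-1}g\bigr)_G\leq\frac{\alpha}{\alpha-1}\,\norm{g}_G^2 .
\]
This proves Theorem \ref{thm:main}. \qed

\section{Remarks on the solution and the constant}\label{sec:remarks}

The solution $f$ lies in the range of $\gamma^*$, so it is orthogonal to $\ker\gamma$ and has minimal norm. It is computed by the division with remainder described in the introduction. Indeed, \eqref{eq:lower} and $\norm{\gamma}\leq1$ give $0\leq1-\gamma\gamma^*\leq1/\alpha$. If we put
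\[
  g_0:=g,\qquad g_{m+1}:=g_m-h\cdot\cP\Bigl(\frac{g_m\bar h}{|h|^2}\Bigr)=(1-\gamma\gamma^*)g_m,
\]
then $\norm{g_m}_G\leq\alpha^{-m}\norm{g}_G$, and the Neumann series for $(\gamma\gamma^*)^{-1}$ shows that
\[
  f=\sum_{m\geq0}\cP\Bigl(\frac{g_m\bar h}{|h|^2}\Bigr).
\]

The constant $\frac{\alpha}{\alpha-1}$ cannot be lowered for any $\alpha>1$. Take $X=\mathbb{C}^n$, trivial bundles with $\varphi=\psi=0$, and
\[
  h=(1,z_1,\dots,z_n),\qquad q=n,\qquad g=dz_1\wedge\dots\wedge dz_n .
\]
For $a>n$ let $J(a):=\int_{\mathbb{C}^n}|g|^2(1+|z|^2)^{-a}$, which is a constant multiple of $\Gamma(a-n)/\Gamma(a)$. Every solution has $f_1(0)=g(0)$. The weight is radial, so the sub-mean value inequality on spheres gives
\[
  \norm{f}_{E^{\oplus r}}^2\geq J(\alpha n)=\frac{\alpha n}{\alpha n-n}\,J(\alpha n+1)=\frac{\alpha}{\alpha-1}\,\norm{g}_G^2 .
\]

\end{document}
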